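\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\lee}{\lessapprox}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\sym}{sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Rankin--Selberg coefficients in progressions]{The exponent $3/7$ for Rankin--Selberg coefficients in progressions to prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Rankin--Selberg coefficients of a Hecke cusp form of level one are equidistributed up to $x$ in the reduced classes modulo every prime $p\le x^{3/7-\eps}$. The best exponent previously known for prime moduli was $2/5+1/260$.
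\end{abstract}
\maketitle

\section{Introduction}

The mean square of the Hecke eigenvalues of a cusp form is one of the oldest objects in the analytic theory of automorphic forms. Let $f$ be a holomorphic or Maass Hecke cusp form for $\mathrm{SL}_2(\Z)$, with normalized eigenvalues $\lambda_f(n)$, and write
\[
L(s,f\times f)=\zeta(2s)\sum_{n\ge1}\frac{\lambda_f(n)^2}{n^s}=\sum_{n\ge1}\frac{\lambda_{f\times f}(n)}{n^s}.
\]
Rankin \cite{Ra} and Selberg \cite{Se} showed that
\begin{equation}\label{RS}
\sum_{n\le x}\lambda_{f\times f}(n)=c_fx+O(x^{3/5}).
\end{equation}
The exponent $3/5$ stood for eighty years, until Huang \cite{Hu} lowered it by $1/560$. Dasgupta, Leung and Young \cite{DLY} then reached $4/7$.

The arithmetic counterpart of this problem is to count in a residue class. One says that $\lambda_{f\times f}$ has \emph{exponent of distribution} $\theta$ if it is equidistributed up to $x$ in the reduced classes to each modulus $q\le x^{\theta-\eps}$. The exponent $\theta$ corresponds to an error term $x^{1-\theta}$ in \eqref{RS}, and the functional equations of the twists of $L(s,f\times f)$ give $\theta=2/5$.

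Kowalski, Lin and Michel \cite{KLM} were the first to pass $2/5$. Using the bounds of \cite{KLMS} for periodic twists on $\mathrm{GL}_3$, they obtained $\theta=2/5+1/260$ for prime moduli, and they noted that their method cannot exceed $15/37$. The larger exponent $2/5+3/305$ has recently been obtained for certain composite moduli by Lin and Michel \cite{LM}, and for higher prime powers by Zhu \cite{Zh}.

In this paper we obtain $\theta=3/7=2/5+1/35$ for prime moduli (see Corollary \ref{cor:main}). This is the exact analogue of the exponent $4/7$ of \cite{DLY}.

\subsection{Statement of results}
By a \emph{weight} we mean a smooth function supported in $[1/2,2]$. For a weight $V$, a prime $p$ and an integer $a$ coprime to $p$, put
\[
\mathcal E(x;p,a)=\sum_{n\equiv a\md p}\lambda_{f\times f}(n)V\Big(\frac nx\Big)-\frac1{p-1}\sum_{p\nmid n}\lambda_{f\times f}(n)V\Big(\frac nx\Big).
\]

\begin{theorem}\label{thm:main}
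For every $\eps>0$ there is an integer $B$ such that, for all $x\ge1$,
\[
\mathcal E(x;p,a)\ll_{f,\eps}\|V\|_{C^B}\,(px)^{\eps}\big(x^{1/2}p^{1/6}+p^{4/3}\big).
\]
If $f$ is holomorphic, the same bound holds with $\lambda_f(n)^2$ in place of $\lambda_{f\times f}(n)$.
\end{theorem}

Since the coefficients are nonnegative, the weight can be removed.

\begin{coro}\label{cor:main}
For every $\eta>0$ there is $\delta>0$ such that, for all primes $p\le x^{3/7-\eta}$ and all $a$ coprime to $p$,
\[
\sum_{\substack{n\le x\\ n\equiv a\md p}}\lambda_{f\times f}(n)=\frac1{p-1}\sum_{\substack{n\le x\\ p\nmid n}}\lambda_{f\times f}(n)+O_{f,\eta}\Big(\frac{x^{1-\delta}}p\Big).
\]
If $f$ is holomorphic, the same formula holds with $\lambda_f(n)^2$ in place of $\lambda_{f\times f}(n)$.
\end{coro}

Both results are unconditional. As in \cite{KLM}, the passage from $\lambda_{f\times f}(n)$ to $\lambda_f(n)^2$ uses the Ramanujan bound, which is why we make it only for holomorphic forms.

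\subsection{Remarks}
We outline the proof. We have $\lambda_{f\times f}=1*A$, where $A(m)$ are the coefficients of $L(s,\sym^2f)$. Poisson and Voronoi summation lead to sums
\begin{equation}\label{sketch}
\sum_{b\in\F_p^\times}\beta(b)\sum_{m\asymp X}A(m)e\Big(\frac{bm}p\Big),\qquad X\le p^{3/2},
\end{equation}
in which $\beta$ is a short sum of Kloosterman sums, normalized to have mean square $1$. Cauchy's inequality bounds the square of \eqref{sketch} by $p^2X\cdot H$, where $H=X/p\le p^{1/2}$, and this gives $\theta=2/5$. We need to replace $H$ by $p^{1/3}$.

The argument of \cite{DLY} moves part of the conductor to the archimedean place, and a prime modulus cannot be split in this way. Instead we approximate $b/p$ by a fraction whose denominator factors as $cs$, with $s$ a prime of size $S$, and apply the Voronoi formula to that denominator. For fixed $c$, the resulting Kloosterman sums are nearly orthogonal as $s$ varies. This replaces $H$ by roughly $H/S+(HS)^{1/2}$, which is $H^{2/3}$ for the best $S$.

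The difficulty is that some $b$ have no such approximation with $cs\asymp X^{1/2}$, and $\beta$ is not known to be bounded on them. If we allow $cs\asymp(XD)^{1/2}$, the bound gets worse, but only a proportion $1/D$ of the residues is left over. We therefore increase $D$ gradually. The fourth and sixth moments of $\beta$ show that the remaining residues carry less and less of its mass. In one range this process stops just short of the goal, and we finish with an amplifier.

Several of these tools come from earlier work. Factorable denominators were used on $\mathrm{GL}_3$ by Munshi \cite{Mu}, within Jutila's circle method. The treatment of the dual Kloosterman sums by duality and Poisson summation follows \cite{ALM} and \cite{DLY}. The latter paper also separates variables with multiplicative characters, and mentions phases like those in Lemma \ref{lem:C}. Proposition \ref{prop:A} uses the idea of the double large sieve of Bombieri and Iwaniec \cite{BI}. The amplifier is in the spirit of \cite{HN} and \cite{KLMS}.

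\subsection{Organization of the paper}
Section \ref{sec:aut} collects standard facts. In Section \ref{sec:setup} we reduce the main results to Theorem \ref{thm:tech}, a bound for \eqref{sketch}. Sections \ref{sec:C} and \ref{sec:Omega} establish the orthogonality of the Kloosterman sums, and Section \ref{sec:approx} constructs the approximations. We combine them in Section \ref{sec:B} and choose the parameters in Section \ref{sec:end}.

\subsection{Conventions}
We write $n\sim N$ for $N<n\le2N$. A bar denotes a modular inverse, and a star restricts a sum to reduced classes. The summation variables $\ell,r,s$ are always prime, and $b$ runs over $\F_p^\times$. For a function $\beta$ on $\F_p^\times$ and a finite sequence $\alpha$ we put
\[
\|\beta\|_k=\Big(\frac1p\sum_b|\beta(b)|^k\Big)^{1/k},\qquad |\alpha|_k=\Big(\sum|\alpha|^k\Big)^{1/k}.
\]
We fix a small $\eps>0$ and take $p$ large. All parameters are bounded by a fixed power of $p$. The notation $Y\lee Z$ means $Y\ll p^{K\eps}Z$ with an absolute constant $K$. Implied constants may depend on $f$, on $\eps$, and on bounds for finitely many derivatives of the weights. By homogeneity, this gives the dependence on $V$ stated in Theorem \ref{thm:main}.

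\section{Automorphic forms and summation formulas}\label{sec:aut}

\subsection{Fourier coefficients}
Let $A(m,n)$ be the Fourier coefficients of the $\mathrm{GL}_3$ cusp form $F=\sym^2f$ \cite{GJ}. They are real and symmetric, and we write $A(m)=A(1,m)$. The Hecke relations \cite[\S6.4]{Go} give
\begin{equation}\label{hecke}
\begin{split}
A(m,n)&=\sum_{d\mid(m,n)}\mu(d)A(m/d)A(n/d),\\
A(\ell)A(m)&=A(\ell m)+1_{\ell\mid m}A(\ell,m/\ell).
\end{split}
\end{equation}
Rankin--Selberg theory and the bound of Kim and Sarnak \cite[App.\ 2]{Ki} give
\begin{equation}\label{size}
\sum_{m\le Y}A(m)^2\ll Y,\qquad A(m)\ll m^{1/4}.
\end{equation}
The prime number theorem for $F\times F$ \cite{LY} shows that $\sum_{\ell\sim L}A(\ell)^2$ is asymptotic to $L/\log L$. Since $A(\ell)^2=1+A(\ell)+\lambda_{\sym^4f}(\ell)$ and $\sym^4f$ is automorphic \cite{Ki}, we also have $\sum_{\ell\sim L}A(\ell)^4\ll L^{1+\eps}$. By Cauchy's inequality, for large $L$,
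\begin{equation}\label{primes}
\#\{\ell\sim L:|A(\ell)|\ge1/2\}\gg L^{1-2\eps}.
\end{equation}

\subsection{Voronoi summation}
For a weight $W$ put
\[
T_Y(\theta)=\sum_{m\ge1}A(m)e(m\theta)W\Big(\frac mY\Big),\qquad
\Kl(a,m;q)=\frac1{\sqrt q}\sumstar_{x\md q}e\Big(\frac{a\bar x+mx}q\Big).
\]

\begin{lemma}\label{lem:vor}
If $(a,q)=1$, then
\[
T_Y\Big(\frac aq\Big)=\sqrt Y\sum_\pm\sum_{n\mid q}\sum_{m\ge1}\frac{A(m,n)}{\sqrt{mn}}\Kl\Big(\pm\bar a,m;\frac qn\Big)W^\pm\Big(\frac{mn^2Y}{q^3}\Big).
\]
Here $W^\pm(y)=\int_{\mathbb R}w^\pm(t)y^{-it}\,dt$ depends only on $W$ and $f$, and for all $j,B\ge0$ we have $w^\pm(t)\ll(1+|t|)^{-B}$ and $y^j(W^\pm)^{(j)}(y)\ll(1+y)^{-B}$.
\end{lemma}

This is \cite[Thm.\ 1.18]{MS}, with the Mellin integral moved to the critical line. No pole is crossed, because the archimedean parameters of $F$ have real parts less than $1/2$ in absolute value.

By orthogonality of additive characters, any sequence $\gamma$ satisfies
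\begin{equation}\label{orth}
\sum_{a\md q}\Big|\sum_{m\le M}\gamma_m\Kl(a,m;q)\Big|^2\le(q+M)|\gamma|_2^2.
\end{equation}
We also have the two bounds
\begin{equation}\label{triv}
\sum_b|T_Y(b/p)|^2\ll(p+Y)Y,\qquad \sum_b|T_Y(b/p)|^2\lee p^{3/2}Y.
\end{equation}
The first follows from orthogonality and \eqref{size}, and it implies the second for $Y\le p^{3/2}$. For larger $Y$, apply Lemma \ref{lem:vor} with $q=p$. Only the terms with $n=1$ and $m\le p^{3/2+\eps}$ are not negligible, and \eqref{orth} applies to them.

\section{Setting up the problem}\label{sec:setup}

Most of the paper is devoted to the following estimate.

\begin{theorem}\label{thm:tech}
Let $X=p^{3/2-u}$ with $-\eps\le u\le1/6-2\eps$, and put $v=\max(0,u-1/12)$. Suppose that $\beta:\F_p^\times\to\mathbb C$ satisfies
\begin{equation}\label{norms}
\|\beta\|_2\le1,\qquad\|\beta\|_4^2\le p^v,\qquad\|\beta\|_6^2\le p^u.
\end{equation}
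Then $\sum_b\beta(b)T_X(b/p)\lee p^{7/6}X^{1/2}$.
\end{theorem}

In this section we assume Theorem \ref{thm:tech} and deduce the results of the introduction.

\subsection{Short sums of Kloosterman sums}
Define functions on $\F_p^\times$ by
\[
K_1(y)=e\Big(\frac yp\Big)+\frac1{p-1},\qquad K_{j+1}(y)=\frac1{\sqrt p}\sum_{t\in\F_p^\times}K_j(y\bar t)e\Big(\frac tp\Big).
\]
Thus $K_j$ is the normalized hyper-Kloosterman sum $\Kl_j$ minus its mean, and that mean is $O(p^{-(j+1)/2})$. For $w\in\F_p^\times$, changes of variables give
\begin{align}
1_{p\nmid m}K_1(w\bar m)&=p^{-1/2}\sum_bK_2(-wb)e(bm/p),\label{K12}\\
\sum_bK_2(wb)\Kl(\pm\bar b,m;p)&=\sum_bK_3(\pm w\bar b)e(bm/p).\label{K23}
\end{align}

\begin{lemma}\label{lem:bil}
Let $\mathcal N\subset\F_p^\times$ have at most $N$ elements and let $|\xi_n|\le1$. Let $\beta(b)$ be either $\sum_{n\in\mathcal N}\xi_nK_2(nb)$ or $\sum_{n\in\mathcal N}\xi_nK_3(n\bar b)$. Then for $X\le p^{3/2+\eps}$,
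\[
\sum_b\beta(b)T_X(b/p)\lee p^{7/6}(XN)^{1/2}\big(1+XNp^{-5/3}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The sum of $K_j$ against a multiplicative character has absolute value at most $\sqrt p$, so $\|\beta\|_2^2\le N$. If $X\le p^{4/3+2\eps}$, the lemma follows from this and the first bound in \eqref{triv}. Otherwise write $X=p^{3/2-u}$. By splitting $\mathcal N$ into smaller sets we may assume that $N\le p^{5/3}/X=p^{1/6+u}$.

Consider a product of at most six factors $\Kl_j(n_ib)$ or their conjugates, with $j=2$ or $3$. Fouvry, Kowalski and Michel \cite[Cor.\ 1.6 and \S3]{FKM} show that its sum over $b$ is $O(\sqrt p)$ if some $n_i$ differs from $\pm n_{i'}$ for all $i'\ne i$. Only $O(N^k)$ tuples in $\mathcal N^{2k}$ fail this condition. Hence
\[
\|\beta\|_{2k}^2\ll N\big(1+Np^{-1/(2k)}\big),\qquad k=2,3.
\]
So $N^{-1/2}\beta$ satisfies \eqref{norms} up to a factor $\lee1$, and Theorem \ref{thm:tech} applies.
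\end{proof}

\subsection{Deduction of Theorem \ref{thm:main}}
If $x\ge p^5$, we expand in Dirichlet characters and shift the Mellin integral to the imaginary axis. The convexity bound gives $\mathcal E\ll p^{2+\eps}$, which is enough. So let $x\le p^5$.

Write $\lambda_{f\times f}(n)=\sum_{mk=n}A(m)$, and localize $m$ by a dyadic partition of unity $W_0(m/X)$, with $X\le4x$. Put $N=pX/x$. Poisson summation in $k$ turns the corresponding piece of $\mathcal E$ into
\[
\frac1N\sum_{p\nmid m}A(m)W_0\Big(\frac mX\Big)\sum_{p\nmid n}K_1(an\bar m)\int_{1/4}^4V\Big(\frac{zm}X\Big)e\Big(-\frac{nz}N\Big)dz.
\]
We may truncate at $|n|\le p^\eps N$. By \eqref{K12}, this piece is then
\begin{equation}\label{piece}
\frac1{N\sqrt p}\int_{1/4}^4\sum_b\beta_z(b)T_X(b/p)\,dz,\qquad
\beta_z(b)=\sum_{\substack{|n|\le p^\eps N\\ p\nmid n}}e\Big(-\frac{nz}N\Big)K_2(-anb),
\end{equation}
where $T_X$ has the weight $W_0(y)V(zy)$. Since $N\le4p$, each class modulo $p$ contains $\lee1$ values of $n$. We claim that
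\begin{equation}\label{claim}
\sum_b\beta_z(b)T_X(b/p)\lee p^{7/6}(XN)^{1/2}\big(1+p^{7/3}/x\big)^{1/2}.
\end{equation}

If $X\le p^{3/2}$, then $XN\le p^4/x$ and \eqref{claim} follows from Lemma \ref{lem:bil}. If $X>p^{3/2}$, we apply Lemma \ref{lem:vor} with $q=p$. The term of the divisor $p$ does not depend on $b$, and it drops out because $\beta_z$ has mean zero. In the other term we use \eqref{K23} and a dyadic partition. We obtain $O(\log p)$ sums
\[
(X/X')^{1/2}\sum_b\beta'(b)T_{X'}(b/p),\qquad X'\le p^{3+\eps}/X,
\]
with new weights, where $\beta'$ is $\beta_z$ with $K_2(-anb)$ replaced by $K_3(\mp an\bar b)$. Now $X'\le p^{3/2+\eps}$ and $X'N\lee p^4/x$, so Lemma \ref{lem:bil} again gives \eqref{claim}.

As $X/N=x/p$, it follows that \eqref{piece} is $\lee x^{1/2}p^{1/6}+p^{4/3}$. This proves the first assertion.

If $f$ is holomorphic, Deligne's bound gives $\mathcal E(y;p,a)\ll y^\eps(1+y/p)$. Using this for $y\le p^{7/3}$, we get $\mathcal E(y;p,a)\ll y^{1/2+\eps}p^{1/6}$ for all $y>0$. The discrepancy for $\lambda_f(n)^2$ equals $\sum_{p\nmid d}\mu(d)\mathcal E(x/d^2;p,a\bar d^2)$, and the second assertion follows. \qed

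\subsection{Deduction of Corollary \ref{cor:main}}
Split $(0,x]$ into intervals $(2y/3,4y/3]$. Bound the indicator function of $(2/3,4/3]$ above and below by weights that differ from it only within $x^{-\delta}$ of the endpoints. We use positivity and Theorem \ref{thm:main}, and we estimate the change in the main term by \eqref{RS}. The total error is
\[
\ll x^{B\delta+3\eps}\big(x^{1/2}p^{1/6}+p^{4/3}\big)+\big(x^{1-\delta}+x^{3/5}\big)/p.
\]
The first term is $O(x^{1-\eta+B\delta+3\eps}/p)$. It suffices to take $\eps=\eta/6$ and then $\delta$ small. The same argument applies to $\lambda_f(n)^2$, which is at most $\lambda_{f\times f}(n)$. \qed

\section{The calculation of a character sum}\label{sec:C}

\subsection{Kloosterman sums over a residue class}
For $n_0\mid n$ and $(b_1b_2,n)=1$, put
\[
\kappa_{n_0}(y)=\sumstar_{\substack{z\md n\\ z\equiv y\md{n_0}}}e\Big(-\frac{b_1z+b_2\bar z}n\Big).
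\]

\begin{lemma}\label{lem:kappa}
We have $\sum_{y\md{n_0}}|\kappa_{n_0}(y)|^2\ll n^{1+\eps}$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem it is enough to prove the bound $O(\ell^k)$ when $n=\ell^k$ and $n_0=\ell^j$. For $j=0$ this is the Weil--Sali\'e bound. Note that $b_1y^2\equiv b_2$ has at most four solutions modulo any power of $\ell$.

If $j\ge k/2$, the phase is linear on each class modulo $\ell^j$. So $|\kappa_{n_0}(y)|\le\ell^{k-j}$, and $\kappa_{n_0}(y)=0$ unless $b_1y^2\equiv b_2\md{\ell^{k-j}}$. There are at most $4\ell^{2j-k}$ such $y$, as required.

If $1\le j<k/2$, split the sum into classes $y$ modulo $\ell^i$, where $i=\lfloor k/2\rfloor\ge j$. The sum over a class vanishes unless $b_1y^2\equiv b_2\md{\ell^i}$. On each of the remaining classes it has absolute value $\ell^i$ if $k$ is even. If $k$ is odd it is, up to a phase, $\ell^i$ times a quadratic Gauss sum modulo $\ell$ with invertible leading coefficient. In both cases it is $O(\ell^{k/2})$.
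\end{proof}

\subsection{Evaluation of $\mathfrak C$}
Let $s_1\ne s_2$ be primes not dividing $ch$, and let $(a_i,cs_i)=1$. Define
\[
\mathfrak C(h)=\sumstar_{x_1\md{cs_1}}\ \sumstar_{x_2\md{cs_2}}1_{x_1s_2-x_2s_1\equiv h\md{cs_1s_2}}\ e\Big(\frac{a_1\bar x_1}{cs_1}-\frac{a_2\bar x_2}{cs_2}\Big).
\]
Here and in the next section we write
\begin{equation}\label{gk}
h=gk,\qquad g>0,\qquad g\mid c^\infty,\qquad(k,c)=1,\qquad n=gc.
\end{equation}

\begin{lemma}\label{lem:C}
Let $b_i$ be any integers with $kb_i\equiv a_i\md{cs_i}$. Then
\[
\mathfrak C(h)=e\Big(\frac{b_1s_2}{ns_1}+\frac{b_2s_1}{ns_2}\Big)\sum_{d\mid c}\mu(d)\kappa_{gd}(s_2\bar s_1).
\]
In particular, $\mathfrak C(h)\lee\sqrt{gc}$.
\end{lemma}

\begin{proof}
Replacing $x_i$ by $kx_i$ changes $h$ to $g$ and $a_i$ to $b_i$. The congruence then determines $x_i$ modulo $s_i$. With $y_1=x_1s_2$ and $y_2=x_2s_1$, the Chinese remainder theorem gives
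\[
\mathfrak C(h)=e\Big(\frac{b_1s_2\bar n}{s_1}+\frac{b_2s_1\bar n}{s_2}\Big)\sumstar_{\substack{y_1,y_2\md c\\ y_1-y_2\equiv g\md c}}e\Big(\frac{b_1s_2\bar s_1\bar y_1-b_2s_1\bar s_2\bar y_2}c\Big).
\]
Put $z=1-g\bar y_1$. This is well defined modulo $n$, and its inverse is $1+g\bar y_2$. It runs once over the units modulo $n$ with $z\equiv1\md g$ and $((1-z)/g,c)=1$. Detecting the last condition with the M\"obius function, we find that the inner sum equals
\[
\sum_{d\mid c}\mu(d)\sumstar_{\substack{z\md n\\ z\equiv1\md{gd}}}e\Big(\frac{b_1s_2\bar s_1(1-z)+b_2s_1\bar s_2(1-\bar z)}n\Big).
\]
Now take $zs_2\bar s_1$ as the new variable, and use $\bar n/s_i+\bar s_i/n\equiv1/(ns_i)\md1$. The final bound follows from Lemma \ref{lem:kappa}.
\end{proof}

\section{Estimation of $\Omega$}\label{sec:Omega}

In this section $c$ is a fixed positive integer, $M\ge4cS$, and $s$ runs over the primes $s\sim S$ not dividing $c$. We study
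\[
\Omega=\sum_{m\le M}\Big|\sum_s\ \sumstar_{a\md{cs}}\alpha(a,s)\Kl(a,m;cs)\Big|^2.
\]
Put $J=4cS^2/M$, so that $J\le S$. There are $\lee1$ integers $g\le J$ with $g\mid c^\infty$. So, in the notation \eqref{gk},
\begin{equation}\label{gsum}
\sum_{0<|h|\le J}\sqrt g\lee J,\qquad\sum_{0<|h|\le J}\frac g{|h|}\lee1.
\end{equation}

\subsection{Arbitrary residues}

\begin{prop}\label{prop:G}
We have $\Omega\lee M|\alpha|_2^2+S\sqrt c\,|\alpha|_1^2$.
\end{prop}

\begin{proof}
Fix an even Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-1,1]$ and $\widehat\phi$ supported in $(-1,1)$. Insert $\phi(m/M)$, open the square and the Kloosterman sums, and apply Poisson summation in $m$. The frequencies are the integers $h\equiv x_1s_2-x_2s_1\md{cs_1s_2}$ with $|h|<J$.

If $s_1=s_2$, then $s_1\mid h$, so $h=0$ and $x_1=x_2$. By Parseval's identity these terms contribute $O(M|\alpha|_2^2)$. If $s_1\ne s_2$, then $h\ne0$. These terms contribute
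\begin{equation}\label{O}
\mathcal O=\frac Mc\sum_{0<|h|\le J}\ \sum_{s_1\ne s_2}\ \sum_{a_1,a_2}\frac{\alpha(a_1,s_1)\overline{\alpha(a_2,s_2)}}{\sqrt{s_1s_2}}\,\widehat\phi\Big(\frac{Mh}{cs_1s_2}\Big)\mathfrak C(h).
\end{equation}
Lemma \ref{lem:C} and \eqref{gsum} give $\mathcal O\lee S\sqrt c\,|\alpha|_1^2$.
\end{proof}

\subsection{The residues $\pm p\bar r$}
Now suppose also that $p\nmid c$, that $2S\le R<p/2$, and that $R\le cS$. Let $r$ run over the primes $r\sim R$ not dividing $c$. Fix a sign, and assume that $\alpha$ is supported on the classes $a=\pm p\bar r$, which are distinct modulo $cs$. We write $\alpha(r,s)$ for its values. The reduction of $a$ modulo $c$ no longer depends on $s$, and this lets us find cancellation in the sums over $s_1$ and $s_2$.

\begin{prop}\label{prop:A}
Let $U\ge\max(J,p/(cR))$. Suppose that, for each $s$ in the support of $\alpha$, every real interval of length $U/S$ contains at most $Z$ of the numbers $p\,\overline{cs}/r+i$, where $r$ is as above and $i\in\Z$. Then
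\[
\Omega\lee\big(M+S^2\sqrt{cR}\big)|\alpha|_2^2+\Big(MR\sqrt{UZ/c}+\sqrt c\,(RS)^{3/2}\Big)|\alpha|_4^2.
\]
\end{prop}

\begin{proof}
We have to bound \eqref{O}, and we may assume $\alpha\ne0$.

\emph{Separation of variables.} In Lemma \ref{lem:C} choose $b_i\equiv\pm p\,\overline{kr_i}\md{ns_i}$. Then the functions $\kappa_{gd}$ do not depend on $s_1$ or $s_2$, and the exponential factor is
\[
e\big(s_2\vartheta(r_1,s_1)+s_1\vartheta(r_2,s_2)\big),\qquad\vartheta(r,s)=\pm\frac{p\,\overline{kr}}{ns}.
\]
The resulting expression also makes sense for $s_1=s_2$. We add these terms to \eqref{O}, at a cost of
\[
\lee S\sqrt c\sum_s\Big(\sum_r|\alpha(r,s)|\Big)^2\ll\sqrt c\,(RS)^{3/2}|\alpha|_4^2.
\]
The factor $S(s_1s_2)^{-1/2}\widehat\phi(Mh/(cs_1s_2))$ is a function of $s_1s_2/S^2$ with bounded derivatives, and we separate it by Mellin inversion. We also write
\[
\kappa_{gd}(s_2\bar s_1)=\frac1{\varphi(gd)}\sum_{\chi\md{gd}}\widehat\kappa(\chi)\chi(s_1)\overline\chi(s_2).
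\]
By Parseval's identity and Lemma \ref{lem:kappa}, the mean of $|\widehat\kappa(\chi)|^2$ over $\chi$ is $\lee gc$, for each $r_1,r_2$.

Define
\[
\omega_r^2=\sum_s|\alpha(r,s)|^2+\frac{|\alpha|_2^2}R,\qquad\nu(r,s)=\frac{|\alpha(r,s)|}{\omega_r}.
\]
Then
\begin{equation}\label{nu}
\sum_r\omega_r^2\ll|\alpha|_2^2,\qquad\sum_s\nu(r,s)^2\le1,\qquad|\nu|_4^4\le R^2|\alpha|_4^4/|\alpha|_2^4.
\end{equation}
Apply Cauchy's inequality in $\chi$ and then in $r_1,r_2$. The completed form of \eqref{O} is
\begin{equation}\label{O2}
\lee\frac{M|\alpha|_2^2}{S\sqrt c}\sum_{0<|h|\le J}(g\Xi_h)^{1/2},
\end{equation}
where $\Xi_h$ is the supremum of
\[
\sum_{r_1,r_2}\Big|\sum_{s_1,s_2}\nu_1(r_1,s_1)\nu_2(r_2,s_2)e\big(s_2\vartheta(r_1,s_1)+s_1\vartheta(r_2,s_2)\big)\Big|^2
\]
over all $\nu_1,\nu_2$ with $|\nu_i(r,s)|=\nu(r,s)$.

\emph{The double large sieve.} The last sum equals
\[
\sum_{s_1,s_1',s_2,s_2'}\Phi_1(s_1,s_1';s_2,s_2')\,\Phi_2(s_2,s_2';s_1,s_1'),
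\]
where
\[
\Phi_i(s,s';j,j')=\sum_r\nu_i(r,s)\overline{\nu_i(r,s')}\,e\big(j\vartheta(r,s)-j'\vartheta(r,s')\big).
\]
Apply Cauchy's inequality, extend $j,j'$ to all integers with the factor $\phi(j/2S)\phi(j'/2S)$, and use Poisson summation. Let $I_h(r,r')$ be the set of $s$ for which $\vartheta(r,s)-\vartheta(r',s)$ is within $1/(2S)$ of an integer. We obtain
\begin{equation}\label{Xi}
\Xi_h\ll S^2\sum_{r,r'}\Big(\sum_{s\in I_h(r,r')}\nu(r,s)\nu(r',s)\Big)^2\ll S^2(R+Y_h),
\end{equation}
where
\[
Y_h=\sum_{r\ne r'}|I_h(r,r')|\sum_{s\in I_h(r,r')}\nu(r,s)^4.
\]

\emph{The spacing problem.} Let $r\ne r'$ and $s\in I_h(r,r')$. Then there are integers $w,t$ with $|w|\le n$ and
\begin{equation}\label{dio}
p(r'-r)=wkrr'+gtcs.
\end{equation}
Here $t\ne0$ because $r\nmid p(r'-r)$, and $w\ne0$ because $0<|r'-r|<cs$. Moreover,
\[
|gts|\le pR/c+4|h|R^2\le5UR^2.
\]

First fix $h,r,r'$. Then \eqref{dio} determines the nonzero integer $ts$ modulo $krr'$, which leaves $O(U/|h|)$ possible values. Each has $O(\log p)$ prime factors, so $|I_h(r,r')|\lee U/|h|$.

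Next fix $r,s$. Reducing \eqref{dio} modulo $rr'$ gives
\[
\frac{p\,\overline{cs}}{r'}\equiv\frac{p\,\overline{cs}}r-\frac{gt}{rr'}\md1,\qquad\Big|\frac{gt}{rr'}\Big|\le\frac{5U}S.
\]
So there are $O(Z)$ possible pairs $(r',gt)$. Each pair determines $wk\ne0$, and then the divisor bound leaves $\lee1$ choices for $g$ and $k$. Hence there are $\lee Z$ pairs $(r',h)$ with $r'\ne r$ and $s\in I_h(r,r')$.

The two counts give $\sum_h|h|Y_h\lee UZ|\nu|_4^4$. By \eqref{gsum}, \eqref{nu}, \eqref{Xi} and Cauchy's inequality,
\[
\sum_h(g\Xi_h)^{1/2}\lee SJ\sqrt R+SR\sqrt{UZ}\,|\alpha|_4^2/|\alpha|_2^2.
\]
Inserting this in \eqref{O2} completes the proof.
\end{proof}

\section{Approximations with factorable denominators}\label{sec:approx}

From now on $X$, $u$, $v$ and $\beta$ are as in Theorem \ref{thm:tech}, and $H=X/p$. Call a pair $(D,S)$ \emph{admissible} if
\[
p^{3\eps}\le D\le p^{1/4},\qquad2\sqrt D<S\le\sqrt H.
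\]
For such a pair put
\[
Q=\sqrt{XD},\qquad R=Q/H,\qquad C=Q/S,\qquad D_0=\lceil D/\log^3p\rceil.
\]
Then $CRS=pD$, $RS\le C$ and $2S\le R\le Q<p/4$.

A \emph{representation} of $b\in\F_p^\times$ is a triple $(c,s,r)$ with $c\sim C$, $s\sim S$, $r\sim R$ and
\begin{equation}\label{rep}
r\equiv bcs\md p,\qquad(c,rs)=1.
\end{equation}
Recall that $r$ and $s$ are prime. A representation gives the approximation
\begin{equation}\label{approx}
\frac bp\equiv-\frac{r\bar p}{cs}+\frac r{pcs}\md1,\qquad\frac r{pcs}\le\frac2X.
\end{equation}

To control the quantity $Z$ in Proposition \ref{prop:A} we need one more condition. Put $G=p^{1/12}$ and
\[
\Theta(n,j)=\sum_{r\sim R,\ r\nmid n}e(jp\bar n/r).
\]
Call $q$ \emph{balanced} if $\sum_{1\le j\le G/d}|\Theta(q/d,j)|\le R$ for every $d\mid q$. In that case the Fej\'er kernel of order $\lfloor G/d\rfloor$ shows that any interval of length $\lambda$ contains
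\begin{equation}\label{fejer}
\ll R(\lambda+d/G)
\end{equation}
of the numbers $p\,\overline{(q/d)}/r+i$, where $r\sim R$, $r\nmid q/d$ and $i\in\Z$.

\begin{lemma}\label{lem:rep}
Let $(D,S)$ be admissible. All but $O(p^{1+\eps}/D)$ residues $b$ have at least $D_0$ representations. If $D\le p^{3/20}$, this remains true when we require $cs$ to be balanced.
\end{lemma}

\begin{proof}
Fix a nonzero smooth function $0\le\psi\le1$ supported in $[1,2]$. Let $\rho(b)$ count the triples satisfying the congruence in \eqref{rep}, each with weight $\psi(c/C)$. The mean $\rho_0$ of $\rho$ is $\gg D/\log^2p$, and
\[
\sum_b|\rho(b)-\rho_0|^2=\frac1{p-1}\sum_{\chi\ne\chi_0}\Big|\sum_{r,s}\chi(rs)\Big|^2\Big|\sum_c\chi(c)\psi(c/C)\Big|^2.
\]
By Poisson summation, the sum over $c$ has the same absolute value as $Cp^{-1/2}$ times a sum $\sum_k\xi_k\chi(k)$. Here the $\xi_k$ are bounded, independent of $\chi$, and negligible for $|k|>p^{1+o(1)}/C$. Since $RS\le C$, the products $rsk$ have size at most $p^{1+o(1)}$. Orthogonality and the divisor bound therefore give
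\[
\sum_b|\rho(b)-\rho_0|^2\ll p^{o(1)}\frac{C^2}p\cdot\frac{RSp}C=p^{1+o(1)}D.
\]
So $\rho(b)\ge\rho_0/2$ with $O(p^{1+\eps}/D)$ exceptions. It remains to discard three kinds of triples.

If $r\mid c$, then $\bar b\equiv sc/r\md p$ and $sc/r\le4H$. This concerns at most $4H\le p/D$ residues, which we add to the exceptions.

Let $\rho_s(b)$ count the triples with a given $s$ such that $s\mid c$ and $r\nmid c$. Two of them satisfy $r_1c_2/s\equiv r_2c_1/s\md p$. Both sides are at most $4pD/S^2<p$, so they are equal and the triples coincide. Thus $\rho_s(b)\le1$ and $\sum_b\rho_s(b)^2\ll pD/S^2$. Minkowski's inequality gives $\sum_b(\sum_s\rho_s(b))^2\ll pD$. Hence $\sum_s\rho_s(b)\le\rho_0/8$ with $O(p^{1+\eps}/D)$ exceptions.

Finally, suppose $D\le p^{3/20}$. For $1\le j\le G$, Weil's bound for incomplete Kloosterman sums modulo $rr'$ gives
\[
\sum_{n\le4Q}|\Theta(n,j)|^2\ll QR+R^{3+o(1)}.
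\]
By Chebyshev's inequality, the number of unbalanced $q\le4Q$ is at most
\[
p^{o(1)}\sum_{d\le G}(G/d)^2(Q/R+R).
\]
So at most $p^{o(1)}G^2(Q+R^2)$ triples have $cs$ unbalanced. This is less than $p$, since $Q\le p^{33/40+\eps}$ and $R^2\le p^{49/60}$. Therefore only $O(p/\rho_0)$ residues lose more than $\rho_0/8$ triples in this way.

Every remaining $b$ keeps at least $\rho_0/4\ge D_0$ triples.
\end{proof}

\section{Estimation of $\mathcal B$}\label{sec:B}

For $E\subset\F_p^\times$ define
\[
\mathcal B(E)=\frac1{p^2X}\Big|\sum_{b\in E}\beta(b)T_X(b/p)\Big|^2,\qquad\mathfrak m=\|\beta1_E\|_2^2,\qquad\Delta=\frac{|E|}p.
\]
Theorem \ref{thm:tech} asserts that $\mathcal B(\F_p^\times)\lee p^{1/3}$. Cauchy's inequality and \eqref{triv} give
\begin{equation}\label{BT}
\mathcal B(E)\ll\mathfrak mH,\qquad\|\beta1_E\|_1^2\le\mathfrak m\Delta.
\end{equation}

\subsection{Applying the Voronoi formula}
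Let $(D,S)$ be admissible and $1\le L\le D$. Consider coefficients $\alpha$ indexed by triples $(c,s,a)$, where $c\sim C$, $s\sim S$, $s\nmid c$ and $a\in(\Z/cs\Z)^\times$. To each triple attach a length $Y\asymp XL$ and a point $\theta=a/(cs)+O(1/(XL))$. Put
\[
\Sigma=\sum_{c,s,a}\alpha(c,s,a)T_Y(\theta).
\]

\begin{lemma}\label{lem:Sigma}
We have
\begin{equation}\label{SG}
|\Sigma|^2\lee X\big(CQD|\alpha|_2^2+L\sqrt{QS}\,|\alpha|_1^2\big).
\end{equation}
Suppose moreover that $L=1$, and that on the support of $\alpha$ the modulus $cs$ is balanced and $a=-r\bar p$ with $r\sim R$ prime. Then
\begin{equation}\label{SA}
|\Sigma|^2\lee X\Big(C\big(QD+S^2\sqrt{CR}\big)|\alpha|_2^2+\sqrt{C(1+D/G)}\,(pD)^{3/2}|\alpha|_4^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Absorb $e(m(\theta-a/(cs)))$ into the weight and apply Lemma \ref{lem:vor} with $q=cs$. The terms with $mn^2>M$ are negligible, where $M=p^\eps QD/L\ge8Q$. In the other terms insert the integral for $W^\pm$. The factor $w^\pm(t)(n^2Y/q^3)^{-it}$ is independent of $m$ and is $O((1+|t|)^{-2})$, so it can be absorbed into $\alpha$. The divisors of $cs$ are $n=d$ and $n=ds$ with $d\mid c$. It therefore suffices to bound, uniformly in $t$,
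\begin{equation}\label{dual}
\sqrt{XL}\sum_{c\sim C}\sum_{d\mid c}\Big|\sum_{s,a}\alpha(c,s,a)\sum_{m\le M/n^2}\gamma^{(n)}_m\Kl(\pm\bar a,m;cs/n)\Big|
\end{equation}
for each of the two choices of $n$, where $\gamma^{(n)}_m=A(m,n)(mn)^{-1/2}m^{-it}$. By \eqref{hecke} and \eqref{size},
\[
|\gamma^{(d)}|_2^2\lee d^{-1/2},\qquad|\gamma^{(ds)}|_2^2\lee(1+A(s)^2)/s.
\]
Write $\alpha_c$ for the restriction of $\alpha$ to a given $c$.

Reduction modulo $cs/n$ is at most $n$-to-one. So Cauchy's inequality and \eqref{orth} bound the absolute value in \eqref{dual} by
\[
\ll\sqrt M\,|\alpha_c|_2\Big(\sum_s|\gamma^{(n)}|_2^2\Big)^{1/2}.
\]
This is $\lee\sqrt M|\alpha_c|_2$ if $n=ds$. The same holds if $n=d>H$, since $H\ge S^2$.

If $n=d\le H$, we use Cauchy's inequality in $m$ instead. The absolute value is then $\lee d^{-1/4}\Omega^{1/2}$, where $\Omega$ is the sum of Section \ref{sec:Omega} with $c/d$ and $M/d$ in place of $c$ and $M$. Collecting the coefficients modulo $cs/d$ multiplies $|\alpha_c|_2^2$ by at most $d$, and does not increase $|\alpha_c|_1$. So Proposition \ref{prop:G} gives
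\[
\Omega\lee M|\alpha_c|_2^2+\sqrt{QS}\,|\alpha_c|_1^2.
\]
Summing over $d$ and $c$ proves \eqref{SG}.

Under the additional hypotheses we may use Proposition \ref{prop:A}, because $R=Q/H\le cS/d$. We can take $U=dS/D$, and by \eqref{fejer} we can take $Z\ll Rd(1/D+1/G)$. This gives
\[
\Omega\lee\big(M+S^2\sqrt{CR}\big)|\alpha_c|_2^2+\sqrt{dC(1+D/G)}\,(RS)^{3/2}|\alpha_c|_4^2.
\]
The power of $d$ is cancelled by the factor $d^{-1/4}$ in front of $\Omega^{1/2}$. Since $\sum_c|\alpha_c|_4\ll C^{3/4}|\alpha|_4$ and $CRS=pD$, we obtain \eqref{SA}.
\end{proof}

\begin{prop}\label{prop:stage}
Let $(D,S)$ be admissible, and suppose that every $b\in E$ has at least $D_0$ representations. Then
\begin{equation}\label{BG}
\mathcal B(E)\lee\mathfrak m\Big(\frac{HD}S+\Delta\sqrt{QS}\Big).
\end{equation}
If the representations can be taken with $cs$ balanced, then also
\begin{equation}\label{BA}
\mathcal B(E)\lee\mathfrak m\Big(\frac{HD}S+\sqrt{HS}\Big)+p^v\Big(\frac QS\Big)^{1/2}\Big(1+\frac DG\Big)^{1/2}.
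\end{equation}
\end{prop}

\begin{proof}
Choose $D_0$ representations of each $b\in E$. By \eqref{approx}, we may apply Lemma \ref{lem:Sigma} with $L=1$, $Y=X$, $\theta=b/p$ and $\alpha(c,s,-r\bar p)=\beta(b)/D_0$. Different representations give different indices, so $|\alpha|_k^k=pD_0^{1-k}\|\beta1_E\|_k^k$. Now use \eqref{norms} and \eqref{BT}.
\end{proof}

\subsection{Amplification}
The term $HD/S$ makes Proposition \ref{prop:stage} useless once $D\ge\sqrt H$. An average over Hecke operators allows a larger $D$.

\begin{prop}\label{prop:amp}
Suppose $u\le1/12$, and let $D=p^{1/4}$, $S=\sqrt H$ and $L=p^{1/15}$. If every $b\in E$ has at least $D_0$ representations, then
\[
\mathcal B(E)\lee\mathfrak m\Big(\frac{\sqrt p}L+\frac{HL}{\sqrt D}+\frac{HD}{SL}+\Delta L\sqrt{QS}\Big).
\]
\end{prop}

Note that $2L<S$, so a prime $\ell\sim L$ never divides $rs$. Choose $D_0$ representations of each $b\in E$. For $z\in\mathbb P^1(\F_\ell)$, let $N_{b,\ell}(z)$ be the number of them with $(r:cs)=z$. These counts are nearly uniform for every individual $b$.

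\begin{lemma}\label{lem:proj}
For each $b\in E$,
\[
\sum_{\ell\sim L}\ \sum_{z\in\mathbb P^1(\F_\ell)}\Big|\frac{N_{b,\ell}(z)}{D_0}-\frac1\ell\Big|^2\lee\frac1L+\frac L{\sqrt D}.
\]
\end{lemma}

\begin{proof}
The vectors $(r,cs)$ are primitive vectors of the lattice $\{(r,q)\in\Z^2:r\equiv bq\md p\}$, which has determinant $p$. They lie in a symmetric box of area $O(pD)$. Each arises from $O(1)$ representations, since $S\ge p^{5/24}$. In a basis of the lattice that is reduced with respect to the box, their coordinates satisfy $|y_1|\le P_1$ and $|y_2|\le P_2$, where $P_2\le P_1$ and $P_1P_2\ll D$. At most two primitive vectors have $y_2=0$, so $P_2\ge1$.

The change of basis permutes $\mathbb P^1(\F_\ell)$, so we may replace $(r:cs)$ by $(y_1:y_2)$. For each $\ell$, only $O(D/L)$ representations have $\ell\mid y_2$. These, together with the point at infinity, change the sum in the lemma by $O(L(D/L)^2/D_0^2)$.

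For the other representations we apply Cauchy's inequality to the sum over $y_2$. For fixed $y_2$, the large sieve \cite[Ch.\ 7]{IK} bounds the variance of the values $y_1$ among the classes modulo $\ell$, summed over $\ell\sim L$, by $O((P_1+L^2)/L)$ times their number. The total is
\[
\ll\frac{P_2(P_1+L^2)}{LD_0}\lee\frac1L+\frac L{\sqrt D}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:amp}]
Let $\mathcal L$ be the set of primes in \eqref{primes}. By \eqref{hecke},
\begin{equation}\label{ampid}
A(\ell)T_X\Big(\frac bp\Big)=\frac1\ell\sum_{\substack{j\md{p\ell}\\ j\equiv b\md p}}T_{X\ell}\Big(\frac j{p\ell}\Big)+\sum_mA(\ell,m)e\Big(\frac{\ell mb}p\Big)W\Big(\frac{\ell m}X\Big).
\end{equation}
Multiply by $\beta(b)/A(\ell)$, sum over $b\in E$, and average over $\ell\in\mathcal L$. We estimate the contribution of each part to $\mathcal B(E)$.

By orthogonality, \eqref{hecke} and \eqref{size}, the sum over $b$ of the squared modulus of the last term in \eqref{ampid} is $O((1+A(\ell)^2)X^2/L^2)$. So this term contributes $O(\mathfrak mH/L^2)$. The term with $\ell\mid j$ is $\ell^{-1}T_{X\ell}(b\bar\ell/p)$. By the second bound in \eqref{triv} it contributes $\lee\mathfrak m\sqrt p/L$.

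In the remaining terms we replace the factor $1/\ell$ by $N_{b,\ell}((j:1))/D_0$. The reduced fractions $j/(p\ell)$ are spaced by at least $1/(4pL^2)$. After separating $\ell$ from the weight by Mellin inversion, the large sieve gives
\[
\sum_{\ell\sim L}\ \sumstar_{j\md{p\ell}}\Big|T_{X\ell}\Big(\frac j{p\ell}\Big)\Big|^2\ll(pL^2+XL)XL\ll X^2L^2.
\]
By Cauchy's inequality and Lemma \ref{lem:proj}, the error of the replacement contributes $\lee\mathfrak mH(1/L+L/\sqrt D)$. Note that $H\lee\sqrt p$.

We are left with a sum over $\ell\in\mathcal L$ and over the chosen representations with $\ell\nmid c$. The coefficient is $\beta(b)/(|\mathcal L|A(\ell)D_0)$, and $j\equiv r\,\overline{cs}\md{p\ell}$, so that
\[
\frac j{p\ell}\equiv-\frac{r\,\overline{p\ell}}{cs}+O\Big(\frac1{XL}\Big)\md1.
\]
For fixed $c$ and $s$, different pairs $(r,\ell)$ give different classes $-r\,\overline{p\ell}$, because $4RL<Q$. So this is a sum of the type $\Sigma$, with
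\[
|\alpha|_2^2\lee\frac{p\mathfrak m}{LD},\qquad|\alpha|_1^2\ll p^2\mathfrak m\Delta.
\]
Now \eqref{SG} gives the last two terms in the proposition.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:tech}}\label{sec:end}

We partition $\F_p^\times$ into $O(1/\eps)$ sets, each of which satisfies $\mathcal B\lee p^{1/3}$. Terms $O(\eps)$ are omitted from the exponents below. If $|E|\le p^{1-\delta}$, then H\"older's inequality and \eqref{norms} give
\begin{equation}\label{mass}
\mathfrak m\le\min\big(1,\ p^{v-\delta/2},\ p^{u-2\delta/3}\big),
\end{equation}
and the same bound holds for every subset of $E$.

Start with $E=\F_p^\times$ and $\delta=0$. At each step we have a remaining set $E$ with $|E|\le p^{1-\delta}$. We take $D=p^{\delta+3\eps}$ and choose $S=p^\sigma$ so that $(D,S)$ is admissible. We then remove from $E$ the residues that have the representations supplied by Lemma \ref{lem:rep}, and estimate their contribution by Proposition \ref{prop:stage}. At most $p^{1-\delta-\eps}$ residues remain, and we continue with $\delta+\eps$. In these steps
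\[
H=p^{1/2-u},\qquad\sqrt Q=p^{3/8-u/4+\delta/4},\qquad\Delta\le p^{-\delta}.
\]
We use \eqref{BA} only for $\delta\le1/7<3/20$, where balanced representations are available.

\subsection{The case $u\le1/12$}
Here $v=0$.

\textbf{The range $\delta\le1/7$.} Use \eqref{BA} with $\sigma=1/6+(\delta-u)/2$ and $\mathfrak m\le p^{-\delta/2}$. This choice is admissible, since $1/8+\delta/2\le\sigma\le1/4-u/2$. The three terms have exponents
\[
\frac13-\frac u2,\qquad\frac13-\frac\delta4-\frac{3u}4,\qquad\frac7{24}+\max\Big(0,\frac\delta2-\frac1{24}\Big),
\]
and each is at most $1/3$.

\textbf{The range $1/7<\delta\le1/5$.} Use \eqref{BG} with $S=\sqrt H$. In the first term use $\mathfrak m\le p^{u/2-7\delta/12}$, the geometric mean of the last two bounds in \eqref{mass}. In the second use $\mathfrak m\le p^{-\delta/2}$. The exponents are
\[
\frac14+\frac{5\delta}{12}\le\frac13,\qquad\frac12-\frac{5\delta}4-\frac u2\le\frac9{28}.
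\]

\textbf{The remaining residues.} Now $|E|\le p^{4/5}$, so $\mathfrak m\le\min(p^{-1/10},p^{u-2/15})$. Apply Lemma \ref{lem:rep} with $D=p^{1/4}$ and $S=\sqrt H$, and then Proposition \ref{prop:amp}. Use the second bound for $\mathfrak m$ in the second term, and the first bound in the others. The four exponents are
\[
\frac13,\qquad\frac{37}{120},\qquad\frac13-\frac u2,\qquad\frac{79}{240}-\frac u2.
\]
This leaves $O(p^{3/4+\eps})$ residues. For them $\mathfrak m\lee p^{u-1/6}$, and \eqref{BT} gives $\mathcal B\lee p^{1/3}$.

\subsection{The case $u>1/12$}
Here $v=u-1/12$. Put $\delta_1=\min(1/10,\ 1/2-3u)$, and note that $\delta_1\ge6\eps$.

\textbf{The range $\delta\le\delta_1$.} Use \eqref{BA} with $S=\sqrt H$ and $\mathfrak m\le1$. The first two exponents are
\[
\frac14-\frac u2+\delta\le\frac{37}{120},\qquad\frac38-\frac{3u}4\le\frac5{16}.
\]
Since $\delta\le1/10$, we have $\delta/2-1/24\le\delta/12$. So the third exponent is at most $1/6+u+\delta/3\le1/3$.

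\textbf{The range $\delta_1<\delta\le1/6$.} Put $\tau=\max(0,\delta/2-v)$, so that $\mathfrak m\le p^{-\tau}$. Use \eqref{BG} with
\[
\sigma=\frac16-u+\delta-\tau=\min\Big(\frac16-u+\delta,\ \frac1{12}+\frac\delta2\Big).
\]
This is admissible, since $6\eps\le\delta\le\sigma\le1/6\le1/4-u/2$. The first exponent is $1/3$, and the second is
\[
\frac{11}{24}-\frac{3u+\delta+6\tau}4.
\]
It therefore suffices to check that $3u+\delta+6\tau\ge1/2$. This is clear if $\delta\ge1/2-3u$. Otherwise $\delta>1/10$ and $3u<2/5$, and then
\[
3u+\delta+6\tau\ge4\delta-3u+\frac12>\frac12.
\]

\textbf{The remaining residues.} Now $|E|\le p^{5/6}$, so $\mathfrak m\le p^{u-1/6}$, and \eqref{BT} gives $\mathcal B(E)\lee p^{1/3}$.

\medskip
In both cases we conclude that $\mathcal B(\F_p^\times)\lee p^{1/3}$. This proves Theorem \ref{thm:tech}, and with it Theorem \ref{thm:main} and Corollary \ref{cor:main}. \qed

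\begin{thebibliography}{KLMS}

\bibitem[ALM]{ALM} K. Aggarwal, W. H. Leung and R. Munshi, \emph{Short second moment bound and subconvexity for $\mathrm{GL}(3)$ $L$-functions}, arXiv:2206.06517.

\bibitem[BI]{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 449--472.

\bibitem[DLY]{DLY} A. Dasgupta, W. H. Leung and M. P. Young, \emph{The second moment of the $GL_3$ standard $L$-function on the critical line}, arXiv:2407.06962.

\bibitem[FKM]{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{A study in sums of products}, Philos. Trans. Roy. Soc. A 373 (2015), 20140309; arXiv:1405.2293.

\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 471--542.

\bibitem[Go]{Go} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $\mathrm{GL}(n,\mathbb R)$}, Cambridge University Press, 2006.

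\bibitem[HN]{HN} R. Holowinsky and P. D. Nelson, \emph{Subconvex bounds on $\mathrm{GL}_3$ via degeneration to frequency zero}, Math. Ann. 372 (2018), 299--319.

\bibitem[Hu]{Hu} B. Huang, \emph{On the Rankin--Selberg problem}, Math. Ann. 381 (2021), 1217--1251.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Ki]{Ki} H. H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, with appendices by D. Ramakrishnan and by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003), 139--183.

\bibitem[KLM]{KLM} E. Kowalski, Y. Lin and Ph. Michel, \emph{Rankin--Selberg coefficients in large arithmetic progressions}, Sci. China Math. 66 (2023), 2767--2778; arXiv:2304.08231.

\bibitem[KLMS]{KLMS} E. Kowalski, Y. Lin, Ph. Michel and W. Sawin, \emph{Periodic twists of $\mathrm{GL}_3$-automorphic $L$-functions}, Forum Math. Sigma 8 (2020), e15.

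\bibitem[LM]{LM} Y. Lin and Ph. Michel, \emph{On algebraic twists with composite moduli, II}, arXiv:2605.06363.

\bibitem[LY]{LY} J. Liu and Y. Ye, \emph{Perron's formula and the prime number theorem for automorphic $L$-functions}, Pure Appl. Math. Q. 3 (2007), 481--497.

\bibitem[MS]{MS} S. D. Miller and W. Schmid, \emph{Automorphic distributions, $L$-functions, and Voronoi summation for $\mathrm{GL}(3)$}, Ann. of Math. (2) 164 (2006), 423--488.

\bibitem[Mu]{Mu} R. Munshi, \emph{Shifted convolution sums for $GL(3)\times GL(2)$}, Duke Math. J. 162 (2013), 2345--2362.

\bibitem[Ra]{Ra} R. A. Rankin, \emph{Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions. II}, Proc. Cambridge Philos. Soc. 35 (1939), 357--372.

\bibitem[Se]{Se} A. Selberg, \emph{Bemerkungen \"uber eine Dirichletsche Reihe, die mit der Theorie der Modulformen nahe verbunden ist}, Arch. Math. Naturvid. 43 (1940), 47--50.

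\bibitem[Zh]{Zh} T. Zhu, \emph{Rankin--Selberg coefficients in arithmetic progressions modulo prime powers}, arXiv:2605.05766.

\end{thebibliography}
\end{document}
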